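# Gromov's inverse maximum principle: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gromov's *Plateau–Stein manifolds* has a proper half and a non-proper half. We give a short proof of the proper half, with a stronger conclusion, for $C^2$ metrics in all dimensions. The proof uses no regularity theory for minimal hypersurfaces. The non-proper half is false as stated: there are counterexamples arbitrarily close to Euclidean space. We prove that it holds on every bounded open set, and we find the exact condition under which it holds globally.

## 1. Introduction

Throughout, $(X,g)$ is a connected complete manifold without boundary, of dimension $n\ge2$, with a $C^2$ metric. A *domain* is a nonempty bounded open set with smooth, possibly empty, boundary. Mean curvature $H$ is positive on the boundary of a Euclidean ball. Where $df\ne0$, put
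$$H_f=\operatorname{div}\frac{\nabla f}{|\nabla f|}=\frac{\operatorname{tr}_{\ker df}\nabla^2f}{|\nabla f|}.$$
The manifold is *Plateau–Stein* if it has a Morse function $f$ with $H_f\ge h$ at all noncritical points, for some continuous $h:X\to(0,\infty)$. It is *proper Plateau–Stein* if $f$ can be chosen proper and positive. A sufficient condition on $f$ is $Lf>0$, where
$$Lf(x)=\min\{\operatorname{tr}_\tau\nabla^2f:\ \tau\subset T_xX\text{ a hyperplane}\}.$$

As in [G, §3.2], minimal hypersurfaces are varifolds. For compact $B$, a *minimal hypersurface with boundary in $B$* is a nonzero stationary integral $(n-1)$-varifold of finite mass in $X\setminus B$. It is *compact* if its support is bounded, and *closed* if moreover $B=\emptyset$. The manifold is *thick at infinity* if all these hypersurfaces are compact.

Consider three of Gromov's conditions.

* **(Min)** There is no closed minimal hypersurface.
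* **(Hull)** $X$ has one end, and for each compact $B$ the compact minimal hypersurfaces with boundary in $B$ lie in one compact set.
* **(Dom)** There is a continuous $h>0$ such that every domain has a boundary point where $H\ge h$.

The main theorem of [G, §1.3] asserts that, if $X$ is thick at infinity, then (Min) implies Plateau–Stein and (Hull) implies proper Plateau–Stein.

The second assertion must be read with (Min) included. Indeed, Gromov's example of $\mathbb R^n$ with a cylindrical annulus inserted [G, §1.2] satisfies (Hull) and is not Plateau–Stein.

### Results

**Theorem A.** *Let $X$ be thick at infinity and satisfy* (Min).

1. *Every bounded open subset of $X$ has a Morse function with $Lf>0$.*
2. *If $X$ also satisfies* (Hull), *it has a proper positive Morse function with $Lf>0$. In particular, $X$ is proper Plateau–Stein.*

**Theorem B.** *For every $n\ge2$ and $m$, there are smooth metrics on $\mathbb R^n$, arbitrarily close to the Euclidean metric in the uniform $C^m$ norm, that are thick at infinity, satisfy* (Min), *and are not Plateau–Stein.*

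So the non-proper half cannot be proved as printed. Besides Theorem A(1), it has the following sharp replacement, which needs no thickness.

**Theorem C.** *$X$ is Plateau–Stein if and only if it satisfies* (Dom).

**On thickness.** In [G, §2.1], the hypersurfaces in the definition of thickness are also required to be locally minimizing at infinity. However, [G, §2.3] applies thickness to min–max hypersurfaces without checking this. We use one meaning of "minimal" throughout, as Song does when he restates Gromov's definition [So, §1]. If $X$ has infinite area at infinity, only minimizing hypersurfaces are needed (Remark 7). In the remaining case we make no claim under the narrower definition.

### Previous work and what is new

Gromov's argument analyses the ends case by case, using Almgren's min–max theory. It then builds nested $\phi$-bubbles, applies Almgren–Allard regularity to them, splices and smooths their distance functions, and passes to a limit.

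Song [So] gave a detailed proof of a local version for smooth metrics and $3\le n\le7$. He uses level set flow, Almgren–Pitts theory and index bounds. His minimal hypersurfaces are smooth, but his mean convex foliations may be singular. Montezuma [Mo] found minimal hypersurfaces meeting a given concave domain. Bi and Zhu [BZ] proved Gromov's smoothing statement using positive reach, bubbles and Allard regularity. I know of no other proof of the global theorem.

Here the function in Theorem A is a sum of smooth bump functions. There are no singular foliations to build or smooth, and no case analysis of ends. Almgren–Pitts theory is replaced by the connectedness of an interval, applied to the Allen–Cahn flow. To my knowledge, this proof, the conclusion $Lf>0$, Theorem B and the proof of Theorem C are new.

Several ideas are borrowed:

* Lemma 1 adapts the "core" argument of several complex variables [HST, Sh]; see [HL] for Riemannian cores and hulls.
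* Our barriers are a form of White's $(n-1,0)$-sets [W1].
* Thickening a set and rounding corners follows [G, §§5.6–5.7]. Transporting test functions is a viscosity technique, cf. [I].
* Proposition 5 combines the three-solutions principle [Am] with the Allen–Cahn approach to min–max [Gu, D].
* The obstacle problem in Proposition 6 resembles [G, §2.2].

### Quoted results

Apart from textbook analysis, Theorem A uses two convergence theorems.

**(A) Allard compactness and monotonicity** [Al]. Let $g_k\to g$ in $C^2_{\rm loc}$ on an open set. Let $V_k$ be integral varifolds there, of bounded mass, whose $g_k$-mean curvatures tend to zero locally uniformly. Then a subsequence converges to a $g$-stationary integral varifold, and the supports converge locally in the Hausdorff sense.

For smooth $g$ we only need $g_k=g$. For integrality with a nonsmooth metric, see [DR, Theorem 4.1]. Varying metrics reduce to a fixed one, since along a subsequence they are locally the totally geodesic slices $t=1/k$ of one $C^2$ metric $g_t+dt^2$.

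**(HT) Hutchinson–Tonegawa** ([HT, Theorem 1]; on manifolds, [Gu, Appendix B] and [Ma]). Put $F(u)=2u(1-u^2)$. On a closed smooth Riemannian manifold, suppose that $\varepsilon\to0$, $|u_\varepsilon|\le1$, and
$$\varepsilon^2\Delta u_\varepsilon+F(u_\varepsilon)=0,\qquad \mathcal E_\varepsilon(u_\varepsilon):=\int\frac\varepsilon2|\nabla u_\varepsilon|^2+\frac{(1-u_\varepsilon^2)^2}{2\varepsilon}\le\Lambda .$$
Then, along a subsequence, $|u_\varepsilon|\to1$ locally uniformly off the support of a stationary integral $(n-1)$-varifold of mass at most $\Lambda$.

Theorem B uses the strong maximum principle.

**(SW) Solomon–White** (see [W2, Theorem 4]). In a smooth metric, suppose a stationary $(n-1)$-varifold is supported in a region whose boundary is smooth, connected and has $H\ge0$. If the support touches the boundary, then it contains the boundary, and $H\equiv0$ there.

## 2. Convex functions or barriers

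Fix a smooth convex $\theta:\mathbb R\to\mathbb R$ that vanishes on $(-\infty,0]$ and has $\theta'>0$ on $(0,\infty)$. Note that
$$L(f_1+f_2)\ge Lf_1+Lf_2,\qquad L(\theta\circ f)\ge\theta'(f)\,Lf.$$

A *cap* is a smooth compactly supported function $c\ge0$. Its *base* is the compact set
$$b(c)=\overline{\{c>0,\ Lc\le0\}}.$$
Off the base we have $Lc\ge0$, with strict inequality where $c>0$. Hence $b(c_1+c_2)\subset b(c_1)\cup b(c_2)$.

A cap *cuts* a closed set $Z$ if $Z$ meets $\{c>0\}$ and misses $b(c)$. We call $Z$ a *barrier in* an open set $\Omega$ if no cap supported in $\Omega$ cuts it. When $\Omega=X$ we simply say *barrier*.

**Lemma 1.** *Let $S\subset K$ be compact and let $\Omega$ be open. Either $S$ meets a compact barrier in $\Omega$, or some cap supported in $\Omega$ is positive on $S$ and has base disjoint from $K$.*

*Proof.* Let $\mathcal C$ be the set of caps supported in $\Omega$ whose bases miss $K$. It is a convex cone. Let $Z\subset K$ be the set of common zeros in $K$ of its members. For each compact subset of $K\setminus Z$, a finite sum gives a member of $\mathcal C$ that is positive on it. So it suffices to show that $Z$ is a barrier in $\Omega$.

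Suppose a cap $c$ supported in $\Omega$ cuts $Z$. Choose $c'\in\mathcal C$ positive on $b(c)\cap K$. For large $\lambda$ we have $L(c+\lambda c')>0$ on that set, so $c+\lambda c'\in\mathcal C$. But this function is positive somewhere on $Z$, a contradiction. ∎

## 3. From barriers to smooth domains

Barriers satisfy a maximum principle. Let $Z$ be a barrier near $z\in Z$. Let $\varphi$ have a second-order Taylor expansion at $z$, with $d\varphi\ne0$. Then
$$\varphi|_Z\text{ has a local maximum at }z\quad\Longrightarrow\quad\operatorname{tr}_{\ker d\varphi}\nabla^2\varphi(z)\le0.\tag{1}$$
Indeed, suppose the trace is positive. Replace $\varphi$ by its Taylor polynomial minus a small multiple of $|y-z|^2$. It is now smooth and the maximum is strict. Replacing it by $e^{\lambda\varphi}$ with $\lambda$ large, we get $L\varphi>0$ near $z$. Take a cutoff $\chi$ with small support, equal to $1$ near $z$. For small $\eta>0$, the cap $\chi\,\theta(\varphi-\varphi(z)+\eta)$ cuts $Z$, a contradiction.

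Fix a continuous $h>0$. Let $\kappa(x)>0$ be a continuous bound for the absolute sectional curvatures on $B(x,2)$. Choose a smooth $\rho>0$ such that, on every ball $B(x,1)$,
$$\rho,\ |\nabla\rho|<\tfrac14,\qquad n\big(|\nabla^2\rho|+2\kappa(x)\rho\big)+12\frac{|\nabla\rho|^2}{\rho}<\frac{h(x)}4.\tag{2}$$
We also require that $d(\cdot,z)$ be $C^2$, with Hessian at most $2/d(\cdot,z)$, wherever $0<d(\cdot,z)\le2\rho(z)$. All this holds for $\rho=(\sum\eta_i\chi_i)^2$, where $\{\chi_i\}$ is a locally finite partition of unity with compact supports and the $\eta_i>0$ are small enough.

For closed $Z$, put $N(Z)=\bigcup_{z\in Z}B(z,\rho(z))$. A *patch for $Z$* is a domain $P$ with $H<h$ on $\partial P\setminus N(Z)$.

**Lemma 2.** *If $x\in\overline{N(Z)}$ and $Z$ is a barrier in $B(x,1)$, then $x$ lies in a patch for $Z$ contained in $B(x,1)$.*

*Proof.* If $x\in N(Z)$, take a small coordinate ball. Otherwise $d(x,z)\ge\rho(z)$ for all $z\in Z$, with equality at some $z_0$. Put $r=\rho(z_0)$. Choose a smooth $\tilde\rho$ that has the same 2-jet as $\rho$ at $z_0$ and is strictly smaller elsewhere. Define
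$$w(y)=\min_{z\in Z}\big(d(y,z)-\tilde\rho(z)\big).$$
Then $w(x)=0$ and $\{w<0\}\subset N(Z)$. As $y\to x$, the minimizing points $z$ tend to $z_0$.

Near $x$, the function $w$ is thus a minimum of functions with Hessian at most $3/r$, so it is semiconcave. By Alexandrov's theorem, at almost every $y$ it has a second-order expansion and its gradient has a first-order expansion. Write $A=\nabla^2w(y)$. Where it exists, $\nabla w=\nabla d(\cdot,z)$ is a unit vector, and it tends to $\nu=\nabla d(\cdot,z_0)(x)$ as $y\to x$. Hence
$$A\le3/r,\qquad A(\nabla w,\cdot)=0.\tag{3}$$

*Step 1: $\operatorname{tr}A\le h(x)/4$ almost everywhere near $x$.* Let $z$ be a minimizing point for $y$. Identify $T_zX$ with $T_yX$ by parallel transport. For small $v$, the second variation formula gives
$$d(\exp_zv,\exp_yv)\le d(z,y)+\kappa(x)r|v|^2.$$
(For a $C^2$ metric, compute with the second-order Taylor polynomial of $\exp$ in a chart. Only two derivatives of $g$ enter.) Therefore
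$$\varphi(\exp_zv)=w(\exp_yv)+\tilde\rho(\exp_zv)-\kappa(x)r|v|^2$$
has a local maximum on $Z$ at $z$.

Let $e$ be the unit vector along $\nabla\varphi=\nabla w+\nabla\tilde\rho$. By (1),
$$\operatorname{tr}A-A(e,e)\le n\big(|\nabla^2\tilde\rho|+2\kappa(x)r\big).$$
The component of $e$ orthogonal to $\nabla w$ has length at most $2|\nabla\tilde\rho|$. So (3) gives $A(e,e)\le12|\nabla\tilde\rho|^2/r$. The claim now follows from (2) at $z_0$.

*Step 2: mollification.* Use coordinates centred at $x$ whose Christoffel symbols vanish at $x$. We have $H_u=Q(y,du)\cdot\nabla^2u$, where the positive semidefinite matrix $Q(y,\xi)$ represents $|\xi|^{-1}$ times the projection onto $\ker\xi$. Put $Q_0=Q(x,\nu)$.

By (3), $Q(y,dw)\cdot A=\operatorname{tr}A$, and the operator norm satisfies $\|A\|\le3n/r-\operatorname{tr}A$. Fix a small $s>0$. For all $Q$ near $Q_0$ and almost all $y$ near $x$, we get
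$$Q\cdot A\le\operatorname{tr}A+s\|A\|\le(1-s)\operatorname{tr}A+3ns/r\le h(x)/3.$$
So on a smaller fixed neighbourhood of $x$,
$$Q^{ij}\partial_{ij}w\le h(x)/2\quad\text{a.e., for every constant }Q\ge0\text{ near }Q_0.$$
The singular part of the Hessian of a semiconcave function is nonpositive. Hence these inequalities hold in distributions, and so they hold for the mollifications $w_\eta$. The gradients of $w_\eta$ are close to $\nu$ near $x$.

It follows that, for small fixed $R,\beta>0$ and all small $\eta$, the function
$$u=w_\eta+\beta(|y|^2-R^2/4)$$
has $du\ne0$ and $H_u<h$ on $\{|y|\le R\}$. For small $\eta$ we also have $u(x)<0$, and $u>w$ on $\{3R/5\le|y|\le R\}$. Let
$$P=\{|y|<R:\ u+\lambda\,\theta(|y|-2R/3)<t\},$$
where $\lambda$ is large and $t\in(u(x),0)$ is a regular value. This is a domain containing $x$. At a point of $\partial P\setminus N(Z)$ we have $u<0\le w$, so $|y|<3R/5$. There $\partial P$ is a level set of $u$. Thus $P$ is a patch. ∎

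**Lemma 3.** *Let $h$ be continuous, and let $P$ be a finite union of domains $P_i$ with $H<h$ on $\partial P_i\setminus P$. Then every neighbourhood of $\overline P$ contains a domain $U\supset P$ with $H<h$ on $\partial U$.*

*Proof.* Write $P_i=\{p_i>0\}$, where $0$ is a regular value of $p_i$ and $p_i=-1$ outside a compact set. Adding small positive constants to the $p_i$ preserves the hypothesis. So, by Sard's theorem, we may assume that at each point the $p_i$ that vanish have independent differentials.

Take $U=\{\sum e^{\lambda p_i}>1\}$ with $\lambda$ large. On the level set $\sum e^{\lambda p_i}=1$, put $a_i=e^{\lambda p_i}$ and $\tau=\ker\sum a_i\,dp_i$. Then
$$H=-\frac{\sum a_i\operatorname{tr}_\tau\nabla^2p_i+\lambda\sum a_i\,\big|dp_i|_\tau\big|^2}{\big|\sum a_i\,dp_i\big|}.$$
Consider points on these level sets as $\lambda\to\infty$. Along a subsequence they converge to some $x\in\partial P$, and $a_i\to a_i^*$. Here $\sum a_i^*=1$, and $a_i^*>0$ only if $p_i(x)=0$. By independence, the denominator has a positive limit.

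If two of the $a_i^*$ are positive, the corresponding $dp_i$ cannot both vanish on the limiting hyperplane, so $H\to-\infty$. If only $a_i^*$ is positive, then $\limsup H\le H_{\partial P_i}(x)<h(x)$. So every sufficiently large $\lambda$ works. ∎

Write $K^+$ for the closed $3$-neighbourhood of $K$.

**Corollary 4.** *Let $B$ be compact and let $Z\neq\emptyset$ be a compact barrier in $X\setminus B$. For each $\delta>0$ there is a domain $U$ with $Z\subset U\subset Z^+$ and $H<\delta$ on $\partial U\setminus B^+$.*

*Proof.* Take $h=\delta$. Cover the points of $\overline{N(Z)}$ at distance at least $1$ from $B$ by the patches of Lemma 2. Cover the other points by small coordinate balls, and pass to a finite subcover. Increase $h$ inside $B^+$ until it exceeds the mean curvatures of these balls. Now apply Lemma 3. ∎

## 4. Proof of Theorem A

**Proposition 5.** *If $X$ contains a nonempty compact barrier, then it contains a nonzero stationary integral $(n-1)$-varifold of finite mass.*

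*Proof.* Corollary 4 gives domains $U_k$ in a fixed compact set $K$, with $H<1/k$. Passing to components, we may assume they are connected.

*Reduction to a concave domain.* By doubling large domains and smoothing the metric, choose closed smooth manifolds $(M_k,g_k)$ that contain larger and larger parts of $X$. We arrange that $g_k\to g$ in $C^2_{\rm loc}$ and that $\partial U_k$ still has $H<1/k$.

Choose $\psi_k$ with $|\psi_k|+|\nabla\psi_k|\le2/k$ and with outward normal derivative $-1/k$ on $\partial U_k$. In the metric $\hat g_k=e^{2\psi_k}g_k$, the boundary $\partial U_k$ has $H<0$. A $\hat g_k$-stationary varifold has $g_k$-mean curvature at most $2(n-1)/k$.

By (A), it suffices to find a stationary integral varifold in $(M_k,\hat g_k)$ that meets $\overline{U_k}$ and has mass bounded independently of $k$. We work in this manifold and drop the index $k$.

*A subsolution.* Let $\zeta$ be smooth, positive in $U$, negative off $\overline U$, and equal to the signed distance near $\partial U$. On a collar of $\partial U$ we have $|\nabla\zeta|=1$ and $\Delta\zeta\ge\text{const}>0$. Put $q=\tanh(\zeta/\varepsilon)$ and $\underline u=q-\varepsilon^2$. Then
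$$\varepsilon^2\Delta\underline u+F(\underline u)=(1-q^2)\big[2q(1-|\nabla\zeta|^2)+\varepsilon\Delta\zeta-6\varepsilon^2\big]+4\varepsilon^2+O(\varepsilon^4).$$
This is positive for small $\varepsilon$: the bracket is positive on the collar, and $1-q^2$ is exponentially small off it.

Consider the flow $\partial_tu=\varepsilon^2\Delta u+F(u)$ on $C^0(M,[-1,1])$. It depends continuously on the initial data and decreases $\mathcal E_\varepsilon$. Each orbit subconverges to a stationary solution. By the maximum principle, the flow preserves the open sets
$$\mathcal A^+=\{u>\underline u\},\qquad\mathcal A^-=\{-u>\underline u\}.$$
They are disjoint because $\underline u>0$ somewhere.

*A path from $\mathcal A^-$ to $\mathcal A^+$.* Independently of $k$, fix a proper function $\varphi:X\to[0,\infty)$ that is affine and nonconstant on each $n$-simplex of a smooth triangulation. Fix $T>1+\max_K\varphi$. On $\{\varphi\le T+1\}$, the function $\varphi$ is Lipschitz and pushes volume forward to a measure with bounded density. Extend $\varphi$ from this set to $M$ by the constant $T+1$, and put
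$$v_s=\tanh\frac{s-\varphi}\varepsilon,\qquad-1\le s\le T.$$
For small $\varepsilon$ we have $v_{-1}\in\mathcal A^-$ and $v_T\in\mathcal A^+$. Moreover,
$$\mathcal E_\varepsilon(v_s)\le\frac C\varepsilon\int_{\mathbb R}\operatorname{sech}^4\frac{s-t}\varepsilon\,dt+\frac{\operatorname{vol}M}{\varepsilon}\operatorname{sech}^4\frac1\varepsilon\le\Lambda,$$
with $\Lambda$ independent of $k$.

The parameters $s$ whose orbits enter $\mathcal A^+$, and those whose orbits enter $\mathcal A^-$, form disjoint nonempty open subsets of $[-1,T]$. So some orbit enters neither. It yields a stationary solution $u_\varepsilon\notin\mathcal A^+\cup\mathcal A^-$ of energy at most $\Lambda$. Let $V$ be the varifold given by (HT).

*The support of $V$ meets $\overline U$.* Suppose not. After changing signs, $u_\varepsilon\to1$ uniformly on a connected neighbourhood of $\overline U$. Since $u_\varepsilon\notin\mathcal A^+$, the function $u_\varepsilon-\underline u$ has a nonpositive minimum, at some point $a$.

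Then $\underline u(a)\ge-1$, which forces $d(a,U)\to0$. Hence $u_\varepsilon(a)\to1$. At $a$ we have
$$F(u_\varepsilon)=-\varepsilon^2\Delta u_\varepsilon\le-\varepsilon^2\Delta\underline u<F(\underline u).$$
This is impossible, since $u_\varepsilon(a)\le\underline u(a)$ and $F$ is decreasing near $1$. ∎

**Proof of Theorem A(1).** By thickness, (Min) and Proposition 5, there is no nonempty compact barrier. Given a compact $K$, Lemma 1 with $S=K$ and $\Omega=X$ gives a cap with $Lc>0$ on $K$. Perturb it to a Morse function. ∎

**Proposition 6.** *Under the hypotheses of Theorem A(2), for each compact $B$ the compact barriers in $X\setminus B$ lie in one compact set.*

*Proof.* We use two standard consequences of the divergence theorem. Let $W$ be a smooth open set, and let $\xi$ be a field with $|\xi|\le1$ that equals the outward normal on $\partial W$. For bounded sets $E$ of finite perimeter,
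$$\operatorname{Per}(E\cup W)\le\operatorname{Per}E+\int_{W\setminus E}\operatorname{div}\xi,\qquad\operatorname{Per}(E\cap W)\le\operatorname{Per}E-\int_{E\setminus W}\operatorname{div}\xi.\tag{4}$$

By (Hull), there is a compact $C\supset B^+$, with connected complement, that contains all compact minimal hypersurfaces with boundary in $B^+$. Suppose that a compact barrier $Z$ in $X\setminus B$ contains a point $p\notin C$.

Take $U_k$ from Corollary 4 with $\delta=1/k$. Let $K$ be a compact neighbourhood of $C\cup Z^+$. For large $k$, let $E_k$ minimize perimeter subject to
$$U_k\subset E_k\subset B(p,k).$$
Comparison with a fixed domain containing $K$ bounds these perimeters.

We claim that the reduced boundary of $E_k$ has generalized mean curvature at most $1/k$ in $B(p,k)\setminus B^+$. Off $\partial U_k$ it is locally minimizing. Near a point of $\partial U_k\setminus B^+$, a unit extension of the normal has divergence less than $1/k$. So, for any modification $E'$ of $E_k$ near that point, (4) gives
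$$\operatorname{Per}E_k\le\operatorname{Per}(E'\cup U_k)\le\operatorname{Per}E'+\tfrac1k\operatorname{vol}(E'\triangle E_k).$$
Taking first variations proves the claim.

By (A), these boundaries subconverge in $X\setminus B^+$ to a stationary integral varifold of finite mass. Its support is bounded by thickness, so it lies in $C$.

Choose a connected open set $\Omega\Subset X\setminus C$ containing $\partial K$ and $p$. For some large $k$, the boundary of $E_k$ misses $\Omega$. Since $p\in U_k$, the set $E_k$ contains almost all of $\Omega$. Thus $K$ lies in the interior of the compact set $Y=K\cup\operatorname{spt}\mathbf 1_{E_k}$.

By Theorem A(1), there is a Morse function $f$ with $Lf>0$ near $Y$. It has no local maximum, so we can pick a regular value $t$ with $\max_Kf<t<\max_Yf$. Then $E_k\cap\{f<t\}$ contains $U_k$, and $E_k\cap\{f>t\}$ has positive volume.

Apply the second inequality in (4) with $W=\{f<t\}$ and $\xi=\nabla f/|\nabla f|$. The isolated singularities of this bounded field are removable by a cutoff, since $n\ge2$. As $\operatorname{div}\xi=H_f>0$, we get $\operatorname{Per}(E_k\cap W)<\operatorname{Per}E_k$. This contradicts minimality. ∎

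**Proof of Theorem A(2).** Choose a compact exhaustion $\emptyset=B_0=B_1\subset B_2\subset\cdots$ such that $\operatorname{int}B_{j+1}$ contains $B_j$ and every compact barrier in $X\setminus B_j$. This is possible by Propositions 5 and 6. The sets $S_j=B_{j+2}\setminus\operatorname{int}B_{j+1}$, for $j\ge0$, cover $X$.

By Lemma 1 there are caps $c_j$, supported off $B_j$ and positive on $S_j$, whose bases miss $B_{j+2}$. Choose $\lambda_j>0$ successively so large that $f_j=\sum_{i\le j}\lambda_ic_i$ satisfies $f_j>j$ and $Lf_j>0$ on $S_j$. The later terms have $c_i\ge0$ and $Lc_i\ge0$ on $S_j$.

So the locally finite sum $f=\sum\lambda_jc_j$ is positive and proper, and $Lf>0$. A small perturbation in the fine $C^2$ topology makes it Morse. ∎

**Remark 7.** Proposition 6 applies thickness only to a limit of boundaries that minimize perimeter outside $K$. Suppose $X$ has infinite area at infinity, meaning that the perimeters of bounded sets exhausting $X$ always tend to infinity. Then Proposition 5 can be omitted. Indeed, given a nonempty compact barrier, form the $E_k$ with $B=\emptyset$. The limit varifold vanishes by thickness and (Min). So a subsequence of the $E_k$ exhausts $X$ with bounded perimeter, a contradiction.

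## 5. Proof of Theorem B

First recall why Plateau–Stein implies (Dom). Let $H_f\ge h$, and let $x$ maximize $f$ on the closure of a domain $U$. If $x$ were critical, the Hessian would be nonpositive on a half-space, and hence negative definite. Nearby levels would then have $H_f<0$. So $x$ is a noncritical point on $\partial U$, and $H_{\partial U}(x)\ge H_f(x)\ge h(x)$.

We violate (Dom) using nested spheres that converge to a hyperplane and are minimal outside a fixed ball.

**The metric.** Let $R$ be large. For $j\ge1$, put
$$a_j=2^{-j},\quad R_j=2^{j^2}R,\quad o_j=(R_j+a_j)e_n,\quad r_j=|x-o_j|,\quad\omega_j=\frac{x-o_j}{r_j}.$$
Balls centred on the $x_n$-axis are nested exactly when their diameters on that axis are nested. So the shells $A_j=\{|r_j-R_j|\le a_j/4\}$ are disjoint, nested, and contained in $\{x_n>0\}$.

Choose a smooth $\chi:\mathbb R^n\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ outside the unit ball. Choose $\eta\in C_c^\infty(-\frac18,\frac18)$ with $\eta'\le1$ and $\eta'(0)=1$. Define $g=e^{2\psi}g_{\rm Eucl}$, where
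$$\psi=-\sum_j\frac{a_j}{R_j}\,\chi\big(R_j(\omega_j+e_n)\big)\,\eta\Big(\frac{R_j}{a_j}\log\frac{r_j}{R_j}\Big).$$

The $j$th term is supported in $A_j$. There, the derivatives of each positive order of $R_j\omega_j$ and $R_j\log r_j$ are bounded independently of $j$ and $R$. So this term has $C^m$ norm at most $C_ma_j^{1-m}/R_j$.

Hence $\psi$ is smooth, vanishes on $\{x_n\le0\}$, and satisfies $\|\psi\|_{C^m}=O_m(1/R)$ for every $m$. The metric is complete and has bounded geometry. By the monotonicity formula, it is thick at infinity.

The spheres $\{r_j=r\}\subset A_j$ have mean curvature
$$H=(n-1)e^{-\psi}\Big(\frac1r+\partial_r\psi\Big)=\frac{(n-1)e^{-\psi}}r\,(1-\chi\eta').\tag{5}$$
This is nonnegative, and it is positive at the lowest point of each sphere.

**Condition (Dom) fails.** On the sphere $\{r_j=R_j\}$ we have $\eta'=1$ and $R_j(\omega_j+e_n)=x-a_je_n$. By (5), its mean curvature vanishes for $|x|\ge2$ and is $O(1/R_j)$ for $|x|\le2$. So, for any continuous $h>0$, these spheres have $H<h$ everywhere once $j$ is large. Thus $g$ is not Plateau–Stein.

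**Condition (Min) holds.** Suppose a nonzero stationary $(n-1)$-varifold has compact support $\Sigma$. The hyperplanes $\{x_n=t\}$ with $t\le0$ are totally geodesic. If $\min_\Sigma x_n\le0$, then (SW) forces $\Sigma$ to contain one of them, which is impossible. So $\Sigma\subset\{x_n>0\}$.

Interpolate linearly between the shells. This extends the balls bounded by the spheres in (5) to a continuous increasing family of round balls, which starts at $o_1$ and exhausts $\{x_n>0\}$. The added spheres lie where the metric is Euclidean. So every sphere of the family has $H\ge0$ and $H\not\equiv0$. The smallest ball of the family containing $\Sigma$ contradicts (SW). ∎

These metrics also contradict the Trichotomy Theorem of [G] and the assertion in its abstract. They do not affect Song's local theorem.

## 6. Proof of Theorem C

Necessity was shown in §5. Assume (Dom), and define $N(Z)$ and patches using its function $h$.

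**Step 1: one locally finite family of caps cuts every nonempty compact set.** Give the space of closed subsets of $X$ the topology of local Hausdorff convergence. This space is compact. The conditions "$c$ cuts $Z$" and "$P$ is a patch for $Z$" are open in $Z$. The condition $x\in\overline{N(Z)}$ is closed in $(Z,x)$. So
$$\mathcal D=\{(Z,x):\ x\in\overline{N(Z)}\text{ and }x\text{ lies in no patch for }Z\}$$
is closed.

For each $(Z,x)\in\mathcal D$, Lemma 2 shows that some cap supported in $B(x,1)$ cuts $Z$. Fix $o\in X$. The part of $\mathcal D$ where $j\le d(o,x)\le j+1$ is compact, so finitely many such caps suffice for it. Taking the union over $j$ gives a locally finite family $c_1,c_2,\dots$.

Suppose a compact $Z\neq\emptyset$ is cut by none of them. Then no pair $(Z,x)$ lies in $\mathcal D$, so finitely many patches cover $\overline{N(Z)}$. Lemma 3 gives a domain with $H<h$, contrary to (Dom).

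**Step 2: ordering the caps.** Start with the closed ball $\overline B(o,k)$. Choose a cap $c_i$ that cuts it, remove $\{c_i>0\}$, and repeat with what remains. No cap is used twice, so by local finiteness the process ends with the empty set.

This gives a finite ordered list of caps whose positivity sets cover the ball. Within the ball, each base is covered by the positivity sets of earlier caps.

Pass to a diagonal subsequence in $k$ along which the membership of each cap, and the order of each pair, stabilize. We obtain a totally ordered set $(I,\prec)$ of indices. Put $t_i=\sum_{j\succeq i}2^{-j}\in(0,1]$, so that earlier caps have larger $t_i$. By local finiteness,
$$X=\bigcup_{i\in I}\{c_i>0\},\qquad b(c_i)\subset\bigcup_{t_j>t_i}\{c_j>0\}\quad(i\in I).\tag{6}$$

**Step 3: the function.** Put
$$G(x,t)=\sum_{j\in I}\lambda_j\,\theta(t_j-t)\,c_j(x).$$
By (6), we can choose the $\lambda_j>0$ so large that $G(\cdot,t_i)>1$ on $b(c_i)$ for every $i\in I$. This imposes only finitely many lower bounds on each $\lambda_j$.

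For fixed $x$, the function $G(x,\cdot)$ is nonincreasing, tends to $+\infty$ at $-\infty$, and vanishes for $t\ge1$. Also $\partial_tG<0$ wherever $G>0$. So the equation $G(x,f(x))=1$ defines a smooth function $f$.

Let $t=f(x)$. If $t_i>t$, then $G(x,t_i)\le1$, so $x\notin b(c_i)$. Thus every term of $G(\cdot,t)$ has $L\ge0$ at $x$, and at least one has $L>0$. Differentiating the defining equation twice gives
$$\operatorname{tr}_\tau\nabla^2f=\frac{\operatorname{tr}_\tau\nabla_x^2G}{-\partial_tG}>0\qquad\text{for every hyperplane }\tau\subset\ker df_x.$$

This positivity is an open condition on 2-jets, including at critical points. So it survives a fine perturbation that makes $f$ Morse. The minimum of these traces is a positive lower semicontinuous function of $x$. It therefore dominates a positive continuous function $\mu$. Then $H_f\ge\mu/(1+|df|)$ at all noncritical points, and $X$ is Plateau–Stein. ∎
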